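\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[Birkhoff sections, equidistribution and angle forms]{Birkhoff sections for $3$-dimensional Reeb flows: equidistribution and angle forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}^+}
\newcommand{\hM}{\widehat{M}}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\begin{document}

\begin{abstract}
Colin, Dehornoy, Hryniewicz and Rechtman proved that a nondegenerate Reeb flow on a closed $3$-manifold has a $\partial$-strong Birkhoff section when its Liouville measure is a limit of weighted periodic orbits.
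Their proof rests on broken book decompositions, hence on embedded contact homology.
We give a short and elementary proof, which also removes the nondegeneracy assumption.
The section is obtained by gluing explicit angle forms in Darboux charts.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

A Birkhoff section (see Definition~\ref{def_section}) of a flow on a closed $3$-manifold is a compact surface that is bounded by periodic orbits, is transverse to the flow in its interior, and is met by every trajectory in the past and in the future.
It turns questions about the flow into questions about a surface map.
Such sections were constructed by Birkhoff~\cite{birkhoff} for geodesic flows on positively curved spheres, by Fried~\cite{friedanosov} for transitive Anosov flows, and by Hofer, Wysocki and Zehnder~\cite{HWZ} for strictly convex energy levels in~$\R^4$.
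Their existence for $C^\infty$-generic Reeb flows is due to Colin, Dehornoy, Hryniewicz and Rechtman~\cite{CDHR} and, independently, to Contreras and Mazzucchelli~\cite{CM}.

Let $\lambda$ be a smooth contact form on a closed $3$-manifold $M$, with Reeb vector field $X$ and Reeb flow $\phi^t$.
The Liouville measure $m$ is the positive measure defined by $\lambda\wedge d\lambda$.
A periodic orbit $\gamma$ carries the measure $m_\gamma$ given by time along $\gamma$, whose total mass is the primitive period.
A \emph{weighted link} is a finite sum
$$
\mu=\sum_\gamma a_\gamma m_\gamma, \qquad a_\gamma\in\R,
$$
over distinct periodic orbits, and $L(\mu)$ denotes the union of the orbits with nonzero weight~$a_\gamma$.
The Liouville measure \emph{can be approximated by periodic orbits} if there are weighted links $\mu_n$ with positive weights such that
\begin{equation}
\label{equidistribution}
\int_M u\,d\mu_n \to \int_M u\,dm \qquad \text{for every } u\in C^0(M).
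\end{equation}
After dividing by the total masses, this is the definition used in~\cite{CDHR}.
We prove the following.

\begin{theorem}
\label{thm_main}
Let $\lambda$ be any contact form on a closed $3$-manifold whose Liouville measure can be approximated by periodic orbits.
Then the Reeb flow of $\lambda$ has a $\partial$-strong Birkhoff section.
\end{theorem}

For nondegenerate $\lambda$ this is the main result of~\cite{CDHR}, namely Theorem~1.1 there.
By a theorem of Irie~\cite{irie} the hypothesis is $C^\infty$-generic, and this is how generic existence is deduced in~\cite{CDHR}.
We neither use nor reprove Irie's theorem.

The proof in~\cite{CDHR} starts from a broken book decomposition.
These decompositions were constructed for nondegenerate contact forms by Colin, Dehornoy and Rechtman~\cite{CDR} out of the holomorphic curves of embedded contact homology.
Equidistribution and the Hahn--Banach theorem then provide a cohomology class that is positive on the broken binding orbits.
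This class is combined with the class of the rigid leaves by means of estimates on ergodic measures, and the section finally comes from Schwartzman--Fried--Sullivan theory.
The argument of~\cite{CM}, where a Kupka--Smale condition replaces equidistribution, also starts from a broken book.
We know of no earlier proof that avoids broken books or nondegeneracy.

The proof below uses no holomorphic curves, no ergodic theory and no duality argument.
It relies only on textbook results: the theorems of Darboux, de~Rham and Arzel\`a--Ascoli, the convexity of small geodesic balls, and the portmanteau theorem.

Several of its ideas come from earlier work.
The relation between action and average winding, expressed here by formula~\eqref{average}, underlies the description of the Calabi invariant by Fathi and by Gambaudo and Ghys~\cite{GG}, where the boundedness of angle functions also plays a role.
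See Shelukhin~\cite{shelukhin} for a treatment by complex analysis, and Bechara Senior~\cite{bechara}.
A version for Reeb flows is the Action-Linking Lemma of Bechara Senior, Hryniewicz and Salom\~ao~\cite{BSHS}, and the idea of combining this relation with equidistribution is that of~\cite{CDHR}.
The principle that positive linking with all invariant measures yields a Birkhoff section is due to Ghys~\cite{ghys}.
Closest in spirit to our argument is the work of Marty~\cite{marty}.
For transitive Anosov flows he constructs a continuous linking pairing on null-homologous invariant measures, and uses it to characterize the boundaries of Birkhoff sections.
We define no such pairing, but Lemma~\ref{lemma_uniform} can be seen as a local substitute for its continuity at the Liouville measure.
Finally, we use Fried's blow-up of periodic orbits~\cite{fried}, Tischler's passage from closed forms to fibrations~\cite{tischler}, and the usual \v{C}ech--de~Rham gluing formula~\cite[\S 8]{BT}.

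\medskip

Here is an outline of the proof.
In a Darboux chart $I\times D$, where $D\subset\C$ is a round disk, the contact form can be written as
$$
\lambda = dt+\frac1{2\pi}\int_D d\arg(z-w)\,dA(w),
$$
where $A$ is the area measure.
Replace $A$ by the finite sum of point masses at which $\mu_n$ crosses~$D$.
The resulting $1$-form still takes the value $1$ on $X=\partial_t$, but now it is \emph{closed} on the complement of $L(\mu_n)$.
The forms obtained from two charts differ locally by the differential of a function.
This function is uniformly small, because a nearly straight arc is seen from every point of the plane under a bounded angle.
After a small finite-dimensional correction, a partition of unity glues the local forms into a closed form that is positive on~$X$.
A nearby rational form defines a fibration over the circle, and any fiber is the desired section.

The closed forms we need are called \emph{adapted}; see Definition~\ref{def_adapted}.
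The two halves of the argument are stated in Section~\ref{sec_defs}, and proved in Sections~\ref{sec_section} and~\ref{sec_form}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Proposition~\ref{prop_form} gives an adapted form on the complement of a link of periodic orbits, and Proposition~\ref{prop_section} turns it into a $\partial$-strong Birkhoff section.
\end{proof}

\section{Birkhoff sections and adapted forms}
\label{sec_defs}

\subsection{Birkhoff sections}

For a periodic orbit $\gamma$, let $\PP\gamma$ be the torus of rays in the normal bundle $TM|_\gamma/T\gamma$.
The derivative $D\phi^t$ induces the \emph{linearized flow} on $\PP\gamma$.
The following notions are those of~\cite[Section~2.2]{CDHR}.

\begin{definition}
\label{def_section}
A \emph{Birkhoff section} is an immersion $\iota:S\to M$ of a compact surface with the following properties.
\begin{itemize}
\item[(i)] The set $\iota(\partial S)$ is a finite union of periodic orbits, and its preimage is $\partial S$.
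\item[(ii)] On $S\setminus\partial S$ the map $\iota$ is an embedding transverse to $X$.
\item[(iii)] The trajectory of each point of $M$ meets $\iota(S)$ at some positive time and at some negative time.
\end{itemize}
Let $C$ be a component of $\partial S$, with $\iota(C)=\gamma$.
The \emph{trace} of $\iota$ along $C$ is the map $C\to\PP\gamma$ sending a point to the ray of $d\iota(\nu)$, where $\nu$ is an outward vector of $S$ at that point.
The Birkhoff section is \emph{$\partial$-strong} if each trace is an embedding whose image is transverse to the linearized flow and meets all its trajectories in the past and in the future.
\end{definition}

\subsection{Darboux boxes}

Write $z=x+iy$ and $\lambda_0=\frac12(x\,dy-y\,dx)$, and let $A$ be Lebesgue measure on~$\C$.
A \emph{box} is an open set $B\subset M$ with a diffeomorphism $(t,z):B\to I\times D$ such that
$$
\lambda=dt+\lambda_0 .
$$
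Here $I$ is a bounded open interval and $D\subset\C$ is an open round disk centered at~$0$.
We also require the chart to extend to a neighborhood of $\overline B$, so that $m(\partial B)=0$.
By Darboux's theorem every point lies in a box.
In a box we have $X=\partial_t$ and $m=dt\otimes A$.

If $B'$ is a second box, with coordinates $(t',z')$, then $\partial_t=\partial_{t'}$ on $B\cap B'$.
Hence the change of coordinates has the local form
\begin{equation}
\label{transition}
t'=t+\tau(z), \qquad z'=h(z), \qquad\text{where}\quad d\tau=\lambda_0-h^*\lambda_0 .
\end{equation}
Differentiating the last identity gives $\det Dh=1$.

\subsection{The blow-up of a link}

Let $L$ be a finite union of periodic orbits.
Replacing each $\gamma\subset L$ by $\PP\gamma$ produces a compact manifold with boundary $\hM$, with a projection $\pi:\hM\to M$ that identifies its interior with $M\setminus L$.
Charts near the boundary are obtained as follows.
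The link $L$ meets a box in finitely many strands $I\times\{w\}$.
Near such a strand we use $(t,r,\theta)$, where $z=w+re^{i\theta}$ with $r\geq0$, and where $(t,0,\theta)$ stands for the ray of $e^{i\theta}$.
These charts are smoothly compatible: in~\eqref{transition} we have
$$
h(w+re^{i\theta})-h(w)=r\int_0^1 Dh(w+sre^{i\theta})\,e^{i\theta}\,ds ,
$$
and the integral is smooth and nonzero for small $r\geq 0$.

In these charts $X=\partial_t$.
So $X$ extends smoothly to $\hM$, is tangent to $\partial\hM$, and generates the linearized flow there.
We keep the notation $X$, $\phi^t$ for the extensions.
Along $\partial\hM$ the kernel of $d\pi$ is spanned by $\partial_\theta$.
Since $\det Dh>0$, a change of box multiplies this vector by a positive number.

\begin{definition}
\label{def_adapted}
A closed $1$-form $\eta$ on $M\setminus L$ is \emph{adapted} if it extends smoothly to $\hM$ and the extension satisfies
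$$
\eta(X)>0 \ \text{ everywhere on } \hM, \qquad \eta(\partial_\theta)\neq0 \ \text{ everywhere on } \partial\hM .
$$
\end{definition}

\begin{proposition}
\label{prop_section}
If $M\setminus L$ carries an adapted form, then there is a $\partial$-strong Birkhoff section $\iota:S\to M$ with $\iota(\partial S)=L$.
\end{proposition}

\begin{proposition}
\label{prop_form}
If the Liouville measure can be approximated by periodic orbits, then $M\setminus L$ carries an adapted form for some finite union $L$ of periodic orbits.
\end{proposition}

\section{From adapted forms to Birkhoff sections}
\label{sec_section}

In this section we prove Proposition~\ref{prop_section}.
Let $\eta$ be adapted.
Choose closed $1$-forms on $\hM$ representing a basis of $H^1(\hM;\Q)$.
Adding to $\eta$ a suitable small linear combination of them makes its periods rational, and by compactness it remains adapted.
After multiplying by a positive integer we may thus assume that $\eta=dF$ for a smooth map $F:\hM\to\R/\Z$.
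Set
$$
S=F^{-1}(0), \qquad \iota=\pi|_S .
$$

Since $dF(X)>0$ and $X$ is tangent to $\partial\hM$, the set $S$ is a compact surface transverse to $X$ and to $\partial\hM$, with $\partial S=S\cap\partial\hM$.
The map $\iota$ is an embedding on the interior of~$S$.
It is an immersion along $\partial S$ too, because there $\ker d\pi$ is spanned by $\partial_\theta$ and $dF(\partial_\theta)\neq0$.
In particular each component of $\partial S$ covers a component of~$L$.
As $dF(X)$ has a positive lower bound, every trajectory in $\hM$ meets $S$ in the past and in the future.
This includes the trajectories in $\partial\hM$.
Hence $\iota$ is a Birkhoff section and $\iota(\partial S)=L$.

Let $C\subset\PP\gamma$ be a component of $\partial S$.
It is an embedded circle transverse to the linearized flow.
The first return map of $S\cap\PP\gamma$ permutes the finitely many components of this set, so one of its iterates maps $C$ onto itself.
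The union of the trajectories through $C$ is therefore equal to $\phi^{[0,T]}(C)$ for some $T>0$, and is compact.
It is open in $\PP\gamma$ by transversality, so it is all of $\PP\gamma$.
Thus $C$ meets every trajectory of the linearized flow in the past and in the future.

Finally, an outward vector of $S$ at $(t,0,\theta)\in C$ has a negative $\partial_r$-component, so the trace sends this point to the ray of $-e^{i\theta}$.
In other words, the trace is the restriction to $C$ of the fiberwise antipodal map of $\PP\gamma$.
This map is a diffeomorphism that commutes with the linearized flow.
Hence $\iota$ is $\partial$-strong. \qed

\section{Finding an adapted form}
\label{sec_form}

In this section we prove Proposition~\ref{prop_form}.
We fix weighted links $\mu_n$ with positive weights satisfying~\eqref{equidistribution}.

\subsection{Angle forms in a box}

For $w\in\C$ consider the closed $1$-form
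$$
\alpha_w=\frac1{2\pi}\,d\arg(z-w)=\frac1{2\pi}\operatorname{Im}\frac{dz}{z-w}
$$
on $\C\setminus\{w\}$.
Let $B\simeq I\times D$ be a box.
The mean of $w\mapsto 1/(z-w)$ over the circle $|w|=s$ is $1/z$ if $s<|z|$, and is $0$ if $s>|z|$.
So $\int_D(z-w)^{-1}dA(w)=\pi\bar z$ for $z\in D$.
Since $\lambda_0=\frac12\operatorname{Im}(\bar z\,dz)$, we get
\begin{equation}
\label{average}
\lambda_0=\int_D\alpha_w\,dA(w) \qquad\text{on } D .
\end{equation}

A weighted link $\mu=\sum a_\gamma m_\gamma$ restricts to $B$ as $dt\otimes\sigma$.
The \emph{transverse measure} $\sigma$ is a finite sum of point masses on $D$, with an atom of mass $a_\gamma$ at $w$ for each strand $I\times\{w\}$ of an orbit $\gamma\subset L(\mu)$.
Define
$$
\alpha_\sigma=\int_D\alpha_w\,d\sigma(w), \qquad\qquad \eta_B^\mu=dt+\alpha_\sigma .
$$
Then $\eta^\mu_B$ is a closed $1$-form on $B\setminus L(\mu)$.
Near a strand of $\gamma$ it is the sum of $\frac{a_\gamma}{2\pi}d\theta$ and a form that is smooth across the strand.
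Hence it extends smoothly to the part $\pi^{-1}(B)$ of the blow-up of $L(\mu)$, and
\begin{equation}
\label{local_adapted}
\eta^\mu_B(X)=1, \qquad\qquad \eta^\mu_B(\partial_\theta)=\frac{a_\gamma}{2\pi} \ \text{ along } \PP\gamma .
\end{equation}

Call a smooth path $c:[0,1]\to\C$ \emph{monotone} if some real linear function $\ell:\C\to\R$ is strictly increasing along it.
For any Lipschitz path $c$, put $\Theta_c(w)=\int_c\alpha_w$ if $w$ is not on $c$, and $\Theta_c(w)=0$ otherwise.
We have
\begin{equation}
\label{angle_bound}
|\Theta_c|\leq1 \qquad\text{if $c$ is monotone.}
\end{equation}
Indeed, $c$ meets the line $\{\ell=\ell(w)\}$ at most once.
If $w$ is not on $c$, then $c$ misses a closed half-line issuing from $w$.
Off this half-line, $\arg(z-w)$ has a continuous branch with values in an interval of length $2\pi$.

The next lemma is the only place where equidistribution is used.

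\begin{lemma}
\label{lemma_uniform}
Let $\sigma_n$ be the transverse measure of $\mu_n$ in a box $B\simeq I\times D$, and let $\Lambda>0$. Then
$$
\lim_{n\to\infty}\ \sup_c\left|\int_c(\alpha_{\sigma_n}-\lambda_0)\right|=0,
$$
where $c$ ranges over the monotone paths in $D$ with $|\dot c|\leq\Lambda$ that avoid the atoms of~$\sigma_n$.
\end{lemma}

\begin{proof}
By the portmanteau theorem~\cite[Section~2]{billingsley}, the convergence~\eqref{equidistribution} of positive measures extends to every bounded Borel function $u$ that is continuous at $m$-almost every point.
Take $u=v(z)/|I|$ on $B$ and $u=0$ elsewhere.
Since $m(\partial B)=0$, we obtain
\begin{equation}
\label{portmanteau}
\int_D v\,d\sigma_n\to\int_D v\,dA
\end{equation}
for every bounded Borel function $v$ on $D$ that is continuous at almost every point.
Moreover $\int_D|z-w|^{-1}dA(w)$ is bounded in $z$.
So for $c$ as in the statement, \eqref{average} and Fubini's theorem give
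$$
\int_c(\alpha_{\sigma_n}-\lambda_0)=\int_D\Theta_c\,d(\sigma_n-A).
$$

Suppose the lemma fails.
After passing to a subsequence, there are paths $c_n$ as in the statement for which $\int_D\Theta_{c_n}\,d(\sigma_n-A)$ stays away from $0$.
By the Arzel\`a--Ascoli theorem we may assume that $c_n$ converges uniformly to a Lipschitz path $c$ in $\overline D$.
Its image $Z$ is compact and has zero area, and $\Theta_c$ is continuous off~$Z$.
For $w$ outside any given neighborhood of $Z$, the quotient $(c_n(s)-w)/(c(s)-w)$ tends to $1$ uniformly in $(s,w)$.
Hence $\Theta_{c_n}\to\Theta_c$ uniformly outside that neighborhood.
In particular $|\Theta_c|\leq1$, by~\eqref{angle_bound}.

Given $\epsilon>0$, choose a continuous function $v:\C\to[0,1]$ equal to $1$ near $Z$ with $\int_Dv\,dA<\epsilon$.
For large $n$ we have $|\Theta_{c_n}-\Theta_c|\leq\epsilon+2v$ everywhere, so
$$
\left|\int_D\Theta_{c_n}\,d(\sigma_n-A)\right|\leq\left|\int_D\Theta_c\,d(\sigma_n-A)\right|+\int_D(\epsilon+2v)\,d(\sigma_n+A).
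$$
By~\eqref{portmanteau} the right-hand side has a limit, which is at most $2\epsilon(A(D)+2)$.
For small $\epsilon$ this is a contradiction.
\end{proof}

\subsection{Comparing two boxes}

\begin{lemma}
\label{lemma_compare}
Let $B$ and $B'$ be boxes.
Every point of $B\cap B'$ has an open neighborhood $W\subset B\cap B'$ with the following properties.
\begin{itemize}
\item[(a)] For every weighted link $\mu$, the form $\eta^\mu_B-\eta^\mu_{B'}$ has a bounded primitive on $W\setminus L(\mu)$.
\item[(b)] For $\mu=\mu_n$ there are such primitives $g_n$ with $\sup|g_n|\to0$ as $n\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(t_0,z_0)$ be the coordinates of the point in $B$.
Take $W=J\times\Delta$, where $J$ is an open interval around $t_0$ and $\Delta$ is an open round disk around $z_0$.
Choose them so small that $W\subset B\cap B'$, that~\eqref{transition} holds on $W$, and that
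$$
\|Dh(z_0)^{-1}Dh(z)-\mathrm{id}\|\leq\tfrac12 \qquad\text{for } z\in\Delta .
$$
Let $c$ be the affinely parametrized segment between two distinct points $z_1,z_2\in\Delta$.
It is monotone.
So is $h\circ c$, since the linear function $\langle Dh(z_0)^{-1}(\cdot),z_2-z_1\rangle$ has derivative at least $\frac12|z_2-z_1|^2$ along it.
The speeds of $c$ and $h\circ c$ are bounded by a constant $\Lambda$ independent of $z_1,z_2$.

Let $\sigma,\sigma'$ be the transverse measures of $\mu$ in $B,B'$.
By~\eqref{transition}, on $W\setminus L(\mu)$ we have
\begin{equation}
\label{difference}
\eta^\mu_B-\eta^\mu_{B'}=(\alpha_\sigma-\lambda_0)-h^*(\alpha_{\sigma'}-\lambda_0).
\end{equation}
For $w\in\Delta$ the masses $\sigma(\{w\})$ and $\sigma'(\{h(w)\})$ are equal: both are the weight in $\mu$ of the orbit containing $J\times\{w\}$, or zero if that orbit is not in $L(\mu)$.
Thus~\eqref{difference} is the pull-back of a closed form on the disk $\Delta$ punctured at the atoms of $\sigma$.
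Since $h$ is an orientation preserving local diffeomorphism, the period of this form around a puncture $w$ is $\sigma(\{w\})-\sigma'(\{h(w)\})=0$.
So it has a primitive $g=g(z)$.
If the segment $c$ avoids the punctures, then
$$
g(z_2)-g(z_1)=\int_c(\alpha_\sigma-\lambda_0)-\int_{h\circ c}(\alpha_{\sigma'}-\lambda_0).
$$
By~\eqref{angle_bound} the right-hand side is bounded independently of $z_1,z_2$.
For $\mu=\mu_n$ it tends to $0$ uniformly in $z_1,z_2$, by Lemma~\ref{lemma_uniform} applied in $B$ and in $B'$.
The pairs $(z_1,z_2)$ whose segment avoids the punctures are dense, so by continuity the same estimates hold for the oscillation of $g$.
This proves (a) and, after subtracting constants,~(b).
\end{proof}

\subsection{The cocycle condition}

Choose finitely many boxes $B$ and compact sets $K_B\subset B$ whose interiors cover $M$, and fix a Riemannian metric.
If $R>0$ is small, then every open ball $U$ of radius $R$ has the following properties, the last two by the Lebesgue number lemma.
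\begin{itemize}
\item $U$ is strongly convex, so that nonempty intersections of such balls are connected.
\item $U$ is contained in some $K_B$.
\item If $U$ meets the compact set $K_B\cap K_{B'}$, then $U$ is contained in a set $W$ given by Lemma~\ref{lemma_compare} for $B$ and $B'$.
\end{itemize}
Cover $M$ by finitely many such balls $U_i$, and choose $B_i$ with $U_i\subset K_{B_i}$.
Write $\eta_i^\mu=\eta^\mu_{B_i}$, $U_{ij}=U_i\cap U_j$ and $U_{ijk}=U_i\cap U_j\cap U_k$.
We only consider ordered pairs and triples of indices, with repetitions allowed, for which these sets are nonempty.
The sets $U_{ij}$ and $U_{ijk}$ remain connected when a link is removed.
By the third property, conclusions (a) and (b) of Lemma~\ref{lemma_compare} hold for $\eta_i^\mu-\eta_j^\mu$ on $U_{ij}$.

\begin{lemma}
\label{lemma_cocycle}
For every $\epsilon>0$ there are a weighted link $\mu$ and smooth functions $g_{ij}$ on $U_{ij}\setminus L(\mu)$ such that
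$$
dg_{ij}=\eta^\mu_i-\eta^\mu_j, \qquad |g_{ij}|\leq\epsilon, \qquad g_{ij}+g_{jk}=g_{ik}\ \text{ on } U_{ijk}\setminus L(\mu).
$$
\end{lemma}

\begin{proof}
The set $N=\bigcup_nL(\mu_n)$ has measure zero.
Fix points $x_{ij}\in U_{ij}\setminus N$.
Let $V$ be the vector space of pairs $v=(\mu,(b_{ij}))$, where $\mu$ is a weighted link with $L(\mu)\subset N$ and $b_{ij}\in\R$.
For $v\in V$, let $g^v_{ij}$ be the primitive of $\eta^\mu_i-\eta^\mu_j$ on $U_{ij}\setminus L(\mu)$ that takes the value $b_{ij}$ at $x_{ij}$.
Its restriction to $U_{ij}\setminus N$ depends affinely on $v$, because $\eta_i^\mu-\eta_j^\mu$ depends affinely on~$\mu$.
By Lemma~\ref{lemma_compare} each $g^v_{ij}$ is bounded, and there are $v_n\in V$, with first component $\mu_n$, such that $\sup|g^{v_n}_{ij}|\to0$ for all $i,j$.

The function $\kappa_{ijk}(v)=g^v_{ij}+g^v_{jk}-g^v_{ik}$ on $U_{ijk}\setminus L(\mu)$ has zero differential, so it is a constant.
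These constants define an affine map $\kappa$ from $V$ to a finite-dimensional vector space, and $\kappa(v_n)\to0$.
The image of $\kappa$ is an affine subspace, hence closed.
It therefore contains $0$ and is a linear subspace.

Choose $u_0,u_1,\dots,u_d\in V$ such that $\kappa(u_0)=0$ and $\kappa(u_1),\dots,\kappa(u_d)$ is a basis of the image.
Write $\kappa(v_n)=\sum_{l=1}^d s_{n,l}\,\kappa(u_l)$, so that $s_{n,l}\to0$, and set
$$
v_n'=v_n-\sum_{l=1}^d s_{n,l}\,(u_l-u_0).
$$
Then $\kappa(v'_n)=0$.
Since $U_{ij}\setminus N$ is dense in $U_{ij}$, we also have
$$
\sup|g^{v'_n}_{ij}|\leq\sup|g^{v_n}_{ij}|+\sum_{l=1}^d|s_{n,l}|\left(\sup|g^{u_l}_{ij}|+\sup|g^{u_0}_{ij}|\right)\longrightarrow0 .
$$
For large $n$ the element $v'_n$ provides $\mu$ and the functions $g_{ij}$.
\end{proof}

\subsection{Obtaining the adapted form}

Let $(\rho_k)$ be a smooth partition of unity on $M$, with $\rho_k$ compactly supported in $U_k$.
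Choose $\epsilon>0$ such that
$$
\epsilon\sum_k|d\rho_k(X)|\leq\frac12 \qquad\text{on } M .
$$
Take $\mu=\sum a_\gamma m_\gamma$ and $g_{ij}$ from Lemma~\ref{lemma_cocycle}.
Put $L=L(\mu)$ and $\eta_i=\eta_i^\mu$, and let $\pi:\hM\to M$ be the blow-up of $L$.
We write $\rho_k$ also for $\rho_k\circ\pi$.
The closed form $dg_{ij}=\eta_i-\eta_j$ is smooth on $\pi^{-1}(U_{ij})$.
By the Poincar\'e lemma on half-balls, $g_{ij}$ extends smoothly to this set as well, and the conclusions of Lemma~\ref{lemma_cocycle} persist by continuity.

On $\pi^{-1}(U_i)$ define
\begin{equation}
\label{gluing}
\eta\ =\ \eta_i-d\Big(\sum_k\rho_k\,g_{ik}\Big)\ =\ \sum_k\rho_k\,\eta_k-\sum_k g_{ik}\,d\rho_k ,
\end{equation}
where the $k$-th terms are extended by zero outside $\pi^{-1}(U_k)$.
The first expression shows that $\eta$ is smooth and closed.
Since $g_{ik}-g_{jk}=g_{ij}$, the definitions over $U_i$ and $U_j$ differ on the overlap by $\eta_i-\eta_j-dg_{ij}=0$.
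So $\eta$ is defined on all of $\hM$.

The second expression in~\eqref{gluing}, together with~\eqref{local_adapted}, gives
$$
\eta(X)=1-\sum_kg_{ik}\,d\rho_k(X)\geq\frac12 .
$$
At a point of $\PP\gamma\subset\partial\hM$ we have $d\rho_k(\partial_\theta)=0$, because $\partial_\theta\in\ker d\pi$.
Hence $\eta(\partial_\theta)=\sum_k\rho_k\,\eta_k(\partial_\theta)$.
The vectors $\partial_\theta$ of different boxes are positively proportional, so by~\eqref{local_adapted} each $\eta_k(\partial_\theta)$ is a positive multiple of $a_\gamma\neq0$.
Therefore $\eta(\partial_\theta)\neq0$.
The form $\eta$ is adapted, which proves Proposition~\ref{prop_form}. \qed

\begin{remark}
The correction in Lemma~\ref{lemma_cocycle} may create negative weights, which the argument allows.
On a rational homology sphere the weights need no correction.
Indeed, $\kappa(v_n)$ is a \v{C}ech $2$-cocycle of the good cover $(U_i)$ and tends to $0$.
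If $H^2(M;\R)=0$, it is the coboundary of a cochain tending to $0$, so it suffices to correct the constants $b_{ij}$.
In this case the link $L(\mu_n)$ itself bounds a $\partial$-strong Birkhoff section for every large $n$.
\end{remark}

\end{document}
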